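\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bdy}{\partial}
\newcommand{\TT}{\mathcal T}
\newcommand{\EH}{[\mathcal E(H)]}
\newcommand{\st}{\operatorname{st}}

\title[Topologically minimal disks via two stars]{Topologically Minimal Disks in a Tetrahedron via Two Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bachman's theorem that the topologically minimal disks in a tetrahedron are normal triangles, quadrilaterals and helicoids, with index $n\ge 1$ corresponding to boundary length $4(n+1)$. It rests on one observation: the edge-compressing disk complex of a disk with normal boundary, if non-empty, is the union of the stars of two vertices.
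\end{abstract}
\maketitle

\section{Introduction}

By work of Colding and Minicozzi \cite{CM}, an embedded minimal disk in a Euclidean 3-ball is locally modeled on a graph or on a helicoid. Bachman's {\it topologically minimal surfaces} \cite{B10} are an analogue of minimal surfaces in which the Morse index is replaced by a homotopy invariant of a complex of disks. In \cite{BI} he showed how to position such a surface in a triangulated 3-manifold so that its pieces in the tetrahedra are again topologically minimal, in the sense recalled in Section~\ref{s:defs}. In \cite{BII} he classified the pieces that are disks.

\begin{thm}[Bachman]
\label{t:main}
Let $H$ be a disk in a tetrahedron that is topologically minimal of index $n$.
\begin{enumerate}
\item If $n=0$, then $H$ is a normal triangle or quadrilateral.
\item If $n\ge 1$, then $H$ is a normal helicoid whose boundary has length $4(n+1)$.
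\end{enumerate}
\end{thm}

Here a {\it normal helicoid} is a disk with normal boundary that is cut from the surface $\{(r\cos z,r\sin z,z): r,z\in\mathbb R\}$ by a tetrahedron having the midpoints of two opposite edges on the $z$-axis. Disks are considered up to affine identification of tetrahedra and isotopy preserving each face, so both handednesses are allowed.

Indices one and two were treated earlier by Johnson \cite{J}. The only previous proof for all $n$ that we know is the one in \cite{BII}. It encodes the disk complex by two families of parallel chords of a circle, rotated against each other by an {\it offset} $d$, and then divides into cases. Offsets $0$, $1$ and $3$ are excluded by inspecting pictures. For $d=2$, a lemma on deleting vertices is applied repeatedly, from both ends of both families, until a join of $0$-spheres remains. For $d\ge 4$, a different sequence of deletions leaves a cone.

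We keep Bachman's chords and offset, and replace the rest. The offset is even, because the boundary of the disk meets two particular edges at every second point. For every offset, one chain of inequalities shows that the complex is covered by the stars of two vertices, and so is the suspension of their intersection. That intersection is either a cone or the complex of the next shorter helicoid. No vertices need to be deleted, and the spheres and the contractible complexes come from the same decomposition. Covering by stars is a known device for independence complexes of graphs, developed by Barmak \cite{Bar}. The new point is that two stars suffice here.

The homotopy computation is all in Section~\ref{s:proof}. Sections~\ref{s:defs} and~\ref{s:normal} set up the chords. They include proofs of the standard facts that \cite{BII} quotes or reads from figures, so nothing from that paper is assumed.

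\section{Topological minimality in a tetrahedron}
\label{s:defs}

Let $\Delta$ be a tetrahedron with 1-skeleton $\TT^1$, and let $H\subset\Delta$ be a tame, properly embedded disk. Its boundary $c=\bdy H$ misses the vertices and is transverse to the edges. We assume that $c$ meets $\TT^1$. (This is tacit in \cite{BII}. A disk with boundary inside one face has no edge-compressing disks, and must be excluded from Theorem~\ref{t:main}.) The next two definitions are Bachman's.

\begin{dfn}
A disk $E\subset \Delta$ is {\it edge-compressing} if its boundary is the union of two arcs $\alpha=E\cap H$ and $\beta=E\cap\TT^1$, with $\beta$ inside an edge. The complex $\EH$ has one vertex for each class of such disks under isotopy through edge-compressing disks. A set of vertices spans a simplex when it has representatives that are pairwise {\it $\TT^1$-disjoint}, that is, disjoint away from $\TT^1$.
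\end{dfn}

\begin{dfn}
We call $H$ {\it topologically minimal of index $0$} if $\EH$ is empty. We call it {\it topologically minimal of index $n\ge1$} if $\EH$ is non-empty and $\pi_{n-1}$ is its first non-trivial homotopy group (or set, when $n=1$).
\end{dfn}

A {\it gap} is a subarc of an edge between two consecutive points of $c$ on that edge. Identify $H$ with a round disk. The {\it chord} of a gap is the straight segment in $H$ joining its endpoints. Two chords {\it cross} if their four endpoints are distinct and alternate around $c$. The following description is the starting point of \cite[Section 4]{BII}.

\begin{lem}
\label{l:chords}
The simplices of $\EH$ correspond to the sets of pairwise non-crossing chords of gaps.
\end{lem}

\begin{proof}
The disk $H$ cuts $\Delta$ into two balls. The arc $\beta$ of an edge-compressing disk is a gap. Conversely, a gap and its chord form a loop on the boundary of one of the balls, and this loop bounds an edge-compressing disk. Up to isotopy, an arc in $H$ is determined by its endpoints and a disk in a ball by its boundary. So vertices correspond to gaps.

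If two chords cross, then any two arcs of $H$ with the same endpoints meet away from $\TT^1$. Now take pairwise non-crossing chords. Gaps with a common endpoint lie on opposite sides of $H$. Hence the loops on the boundary of either ball are disjoint, and bound disjoint disks in it. Disks in different balls meet only at common endpoints of their chords, and these lie on $\TT^1$.
\end{proof}

\section{Normal boundaries}
\label{s:normal}

\begin{dfn}
The loop $c$ is {\it normal} if each of its arcs in a face joins two different edges. The {\it weight} of an edge $e$ is $m(e)=|c\cap e|$, and the {\it length} of $c$ is $|c\cap\TT^1|$. A disk with normal boundary of length 3 or 4 is a {\it normal triangle} or {\it normal quadrilateral}, respectively.
\end{dfn}

These two disks are the pieces of the normal surfaces of Kneser \cite{K} and Haken \cite{H}. The first helicoid, of length 8, is the octagon of Rubinstein's almost normal surfaces \cite{R}. We begin with Bachman's reduction to normal boundaries.

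\begin{lem}
\label{l:normal}
If $c$ is not normal, then $\EH$ is a cone.
\end{lem}

\begin{proof}
Some face contains an arc of $c$ with both ends on one edge. The ends of an innermost such arc bound a gap. They are also consecutive on $c$, so nothing crosses the chord of this gap.
\end{proof}

The next lemma, and the description of the two sides of $c$ that follows it, are standard; see \cite{T} and \cite[Section 2]{BDS}.

\begin{lem}
\label{l:weights}
Let $c$ be normal, and not the loop of length 3 around a vertex. Then opposite edges have equal weight, and the weights of the three opposite pairs are $a$, $b$ and $k=a+b$, so $c$ has length $4k$. In each face, $k-m(e)$ arcs cut off the corner facing the edge $e$. If $k\ge2$, then $a,b\ge1$.
\end{lem}

\begin{proof}
Let $s_P$ be the total weight of the three edges at a vertex $P$. In the face spanned by $P$ and an edge $e$, the number of arcs cutting off $P$ is
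\[\tfrac12\bigl(s_P-m(e)-m(e')\bigr),\]
where $e'$ is opposite to $e$. One of these three numbers at $P$ is zero, since otherwise the arcs nearest $P$ would close up into a loop of length 3. So $s_P$ equals the largest of the three sums $m(e)+m(e')$, and does not depend on $P$. For the four vertices $P,Q,R,S$ this gives
\[2m(PQ)-2m(RS)=s_P+s_Q-s_R-s_S=0.\]
Thus opposite weights agree. The sum $s_P$ of the three weights is twice the largest weight $k$, and the displayed number of arcs is $k-m(e)$.

The weights determine the arcs in each face, and hence determine $c$. The weights $0,k,k$ describe $k$ parallel loops of length 4, so they occur only for $k=1$.
\end{proof}

\begin{lem}
\label{l:model}
Let $c$ be normal of length $4k$ with $k\ge2$. The points of $c\cap\TT^1$ can be labeled in cyclic order by $\mathbb Z/4k$ so that the chords of the gaps are
\[v_i=\{-i,\,i\},\qquad w_j=\{d-j,\,d+j\},\qquad 2\le i,j\le 2k-2,\]
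for some even $d$ with $2\le d\le k$. If $d=2$, then some edge has weight 1.
\end{lem}

\begin{proof}
Call the two edges of weight $k$, and the points of $c$ on them, {\it heavy}. By Lemma~\ref{l:weights}, $c$ cuts each face into two corner triangles, some four-sided {\it bands} between parallel arcs, and a pentagon containing the corner that faces the heavy edge. At each vertex $P$, two triangles and a pentagon fit together into a disk, the {\it cap} at $P$. Its boundary consists of one gap and an arc of $c$. The interior of this arc contains three points of $\TT^1$, namely the points of $c$ nearest to $P$ on the three edges at $P$. The middle one is heavy, and we call it the {\it center} of the cap.

Each of the two disks in $\bdy\Delta$ bounded by $c$ is made of caps and bands glued along gaps. A cap has one gap and a band has two, so each disk is a row of bands with a cap at either end. Label one center $0$. The gaps in its row then have chords $v_2,v_3,\dots,v_{2k-2}$, and the other center in that row is $2k$. In the same way, the second row has centers $d$ and $d+2k$ and chords $w_j$. Exchanging these last two centers and reversing the labeling if necessary, we have $0\le d\le k$.

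Every arc of $c$ has exactly one heavy end, so heavy and non-heavy points alternate along $c$. Centers are heavy, so $d$ is even. The four centers are the first and last points on the two heavy edges. They are distinct because $k\ge2$, so $d\ne0$. Finally, if $d=2$, then the point $1$ is next to two centers. It is therefore the point nearest to both ends of its edge, which has weight 1.
\end{proof}

\begin{lem}
\label{l:helicoid}
If $c$ is normal with weights $1,n,n+1$, where $n\ge1$, then $H$ is a normal helicoid.
\end{lem}

\begin{proof}
The weights determine $c$, and $c$ determines $H$ up to isotopy. The affine symmetries of $\Delta$ permute the three pairs of opposite edges arbitrarily. So it is enough to exhibit one normal helicoid with these weights.

Take the tetrahedron with vertices $(\pm1,0,\frac\pi2)$ and $(0,\pm1,(n+1)\pi)$. Its slice at height $z=\frac\pi2+(n+\frac12)\pi t$, for $0\le t\le1$, is the rectangle $|x|\le1-t$, $|y|\le t$. The helicoid meets this slice in the segment through the center at angle $z$. These segments shrink to points at $t=0,1$, so they sweep out a disk meeting each horizontal edge once.

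The diagonals of the rectangle have angles $\pm\varphi$, where $\varphi=\arctan\frac{t}{1-t}$ and $0<\varphi'\le2<z'$. Each end of the segment therefore passes the corners always in the same direction, so the boundary of the disk is normal. The angles $z-\varphi$ and $z+\varphi$ increase from $\frac\pi2$ to $(n+\frac12)\pi$ and $(n+\frac32)\pi$, passing $n$ and $n+1$ multiples of $\pi$. These are the other two weights.
\end{proof}

\section{Proof of Theorem \ref{t:main}}
\label{s:proof}

For integers $2\le d\le k$, let $K(k,d)$ be the complex whose simplices are the pairwise non-crossing sets of the chords $v_i,w_j$ listed in Lemma~\ref{l:model}. Chords in the same family do not cross, and the reflection $x\mapsto d-x$ exchanges $v_i$ with $w_i$. The chord $v_i$ crosses $w_j$ exactly when $i$ lies strictly between the distances from $0$ to the two ends of $w_j$, that is, when
\begin{equation}
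\label{e:cross}
|d-j|<i<\min(d+j,\;4k-d-j).
\end{equation}
The {\it star} $\st(u)$ of a chord $u$ is the subcomplex of simplices containing no chord that crosses $u$. It is a cone with apex $u$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.8]
\foreach \off/\pos in {2/0,4/3.2}{
\begin{scope}[shift={(\pos,0)}]
\draw (0,0) circle (1);
\foreach \num in {2,...,8}{
\draw[gray] ({90-18*\num}:1) -- ({90+18*\num}:1);
\draw[gray] ({90-18*\off-18*\num}:1) -- ({90-18*\off+18*\num}:1);
}
\draw[very thick] (54:1) -- (126:1);
\draw[very thick] ({54-18*\off}:1) -- ({126-18*\off}:1);
\foreach \num in {0,...,19}{\fill ({18*\num}:1) circle (0.02);}
\node at (90:1.15) {\small $0$};
\node at ({90-18*\off}:1.15) {\small $d$};
\node at (126:1.18) {\small $v_2$};
\node at ({54-18*\off}:1.2) {\small $w_2$};
\end{scope}}
\end{tikzpicture}
\caption{The chords for $k=5$, with $d=2$ (left) and $d=4$ (right). In both, each chord crossing $v_2$ crosses each chord crossing $w_2$.}
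\end{figure}

\begin{lem}
\label{l:stars}
$K(k,d)=\st(v_2)\cup\st(w_2)$.
\end{lem}

\begin{proof}
A simplex in neither star contains some $w_j$ that crosses $v_2$ and some $v_i$ that crosses $w_2$. By \eqref{e:cross} and the reflection, $|d-j|\le1$ and $|d-i|\le1$. Since $2\le i,j\le 2k-2$ and $d\le k$, we get
\[|d-j|\le 1<i\le d+1<\min(d+j,\;4k-d-j).\]
So $v_i$ crosses $w_j$, which cannot happen within a simplex.
\end{proof}

\begin{lem}
\label{l:type}
$K(k,d)$ is contractible for $d\ge4$, and $K(k,2)\simeq S^{k-2}$.
\end{lem}

\begin{proof}
A union of two contractible subcomplexes is homotopy equivalent to the suspension of their intersection, where the suspension of the empty set is $S^0$ (see \cite[Section 3]{Bar}). By Lemma~\ref{l:stars}, $K(k,d)$ is therefore homotopy equivalent to the suspension of $L=\st(v_2)\cap\st(w_2)$.

If $d\ge4$, then $v_2$ does not cross $w_2$, by \eqref{e:cross}. So $L$ is a cone with apex $v_2$, and its suspension is contractible.

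If $d=2$, then \eqref{e:cross} reads $|i-j|\le1$, so $L$ is spanned by the chords with subscript at least 4. It is empty when $k=2$. When $k>2$, lowering all subscripts by 2 identifies it with $K(k-1,2)$. The claim follows by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:normal}, $c$ is normal. By Lemma~\ref{l:weights}, either $c$ is the loop of length 3 around a vertex, or it has weights $a,b,k$ and length $4k$. In the first case, and also when $k=1$, there are no gaps. Then $n=0$ and $H$ is a normal triangle or quadrilateral.

Otherwise $k\ge2$, and Lemmas~\ref{l:chords} and~\ref{l:model} give $\EH\cong K(k,d)$ with $d$ even. This complex is non-empty and, by hypothesis, not contractible. Lemma~\ref{l:type} forces $d=2$ and $\EH\simeq S^{k-2}$. Hence $n=k-1\ge1$, and $c$ has length $4(n+1)$. Since $d=2$, some edge has weight 1, so the weights are $1,n,n+1$. By Lemma~\ref{l:helicoid}, $H$ is a normal helicoid.
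\end{proof}

\end{document}
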